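\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}[Defn]{Remark}
\newtheorem{Defn-Remark}[Defn]{Definition and Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Pol}{\mathbb{C}\langle \mathbf{x} \rangle}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\br}{\medskip\noindent}

\title[Coefficient stripping]{A short proof of coefficient stripping for non-commutative orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

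\begin{abstract}
Anshelevich proved that the Belinschi--Nica relation $\phi = \Phi[\psi]$ between two states is equivalent to a shift of their matricial Jacobi parameters, and also to the orthogonal polynomials of $\psi$ being of the second kind for $\phi$. We derive this theorem from the product rule for the difference quotient, by writing the orthogonal polynomials of $\phi$ explicitly in terms of those of $\psi$. The proof needs no continued fractions, partitions or Fock spaces, and the states need not be faithful. It also yields the positivity of $\Phi$, and Anshelevich's classification of the orthogonal c-free Appell polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The idea of the proof can be seen in one variable. Suppose that the Jacobi matrix of a measure $\nu$ results from erasing the first row and column in the Jacobi matrix of a centered measure $\mu$ of variance one. Write $P_n$ and $Q_n$ for the monic orthogonal polynomials of $\mu$ and $\nu$. The usual passage between them goes down in degree,
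\[
Q_n(x) = \int \frac{P_{n+1}(x) - P_{n+1}(y)}{x-y} \,d\mu(y).
\]
Expanding a tridiagonal determinant along its first row gives an equally classical formula which goes up,
\[
P_{n+1}(x) = Q_n(x) \, x - \int \frac{Q_n(x) - Q_n(y)}{x-y} \,d\nu(y).
\]
Its right-hand side does not mention $\mu$. So it can serve as a definition of $P_{n+1}$ before any relation between the two measures has been established.

\br
In several non-commuting variables, measures become states, and Belinschi and Nica \cite{BN} defined the analog $\Phi$ of the map $\nu \mapsto \mu$ by an identity between moment series. Anshelevich \cite[Theorem~2]{AnsIII} showed that $\Phi$ can equivalently be described by a shift of Jacobi parameters, or by the analog of the first formula above. This is the theorem we prove, as Theorem~\ref{Thm:Main}. Our starting point is the analog of the second formula,
\[
P_{(\vec{u}, m)} = Q_{\vec{u}} \, x_m - (I \otimes \psi) \partial_m Q_{\vec{u}}.
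\]
By the product rule, these polynomials satisfy the shifted recursion. The identity defining $\phi = \Phi[\psi]$, read one coefficient at a time, says that they are centered for $\phi$. The remaining assertions follow from one short induction and a check on a basis.

\br
The proof in \cite{AnsIII} rests on two earlier theorems. It connects moment series with Jacobi parameters through the multivariate Stieltjes continued fraction of \cite[Appendix]{AnsII}. It connects Jacobi parameters with polynomials of the second kind by applying the Favard-type theorem of \cite{AnsMonic} to $\phi$ and matching the coefficients of two recursions, and the converse requires a further induction. Here neither theorem is used or reproved, and there are no unknown coefficients to match. We know of no other proof of the full statement. For one operator-valued variable, Anshelevich and Williams \cite[Section~3]{AW} obtained the shift of Jacobi parameters from a moment formula over non-crossing partitions.

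\br
Several of our ingredients have precedents. The product rule for $(I \otimes \phi) \partial_j$ is used in \cite{AnsIII}, and condition (c) of Lemma~\ref{Lemma:Coefficients} is implicit in the discussion of conjugate variables there. The adjoint relation in Proposition~\ref{Prop:Adjoint} is a two-state version of Voiculescu's formula for $\partial_j^\ast$ \cite[Section~4]{Voi}. The isometry in Corollary~\ref{Cor:Isometry} is known in one variable from the theory of secondary measures, see \cite{Groux}. In several variables it is a polynomial form of the operator model with which Belinschi and Nica proved the positivity of $\Phi$ \cite[Section~7]{BN}.

\br
Section~\ref{Section:Prelim} fixes notation, and Section~\ref{Section:Second-kind} contains the whole proof of the main theorem. The last two sections are an application. After the definitions in Section~\ref{Section:Prelim2}, we recover in Section~\ref{Section:Appell} the three further descriptions of $\Phi$ found in \cite{AnsIII}, together with the other theorem of that paper, on orthogonal c-free Appell polynomials.

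\section{Preliminaries I}
\label{Section:Prelim}

\subsection{Polynomials and power series}
We work in the $\ast$-algebra $\Pol$ of polynomials in non-commuting self-adjoint variables $x_1, \ldots, x_d$. For a word $\vec{u} = (u(1), \ldots, u(n))$ in the letters $1, \ldots, d$, put $\abs{\vec{u}} = n$ and $x_{\vec{u}} = x_{u(1)} \cdots x_{u(n)}$. Power series are formal, in non-commuting variables $\mb{w}$ or $\mb{z}$. A family $\set{P_{\vec{u}}}$ indexed by all words is \emph{monic} if $P_\emptyset = 1$ and each $P_{\vec{u}}$ is $x_{\vec{u}}$ plus terms of lower degree. Every monic family is a basis of $\Pol$.

\br
The difference quotients are the linear maps $\partial_j : \Pol \to \Pol \otimes \Pol$ with
\[
\partial_j x_{\vec{u}} = \sum_{\vec{u} = (\vec{v}, j, \vec{s})} x_{\vec{v}} \otimes x_{\vec{s}}.
\]
Separating the term with $\vec{v} = \emptyset$ gives the product rule
\begin{equation}
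\label{Product}
\partial_j (x_i F) = (x_i \otimes 1) \, \partial_j F + \delta_{ij} \, 1 \otimes F.
\end{equation}

\subsection{States and Jacobi parameters}
A \emph{functional} is a linear map $\phi : \Pol \to \mathbb{C}$ with $\phi[1] = 1$. We write
\[
\ip{F}{G}_\phi = \phi[F^\ast G], \qquad M^\phi(\mb{w}) = \sum_{\vec{u} \neq \emptyset} \phi[x_{\vec{u}}] \, w_{\vec{u}}.
\]
A \emph{state} is a functional with $\phi[F^\ast] = \overline{\phi[F]}$ and $\ip{F}{F}_\phi \geq 0$ for all $F$; it need not be faithful. It has mean zero and identity covariance if $\phi[x_i] = 0$ and $\phi[x_i x_j] = \delta_{ij}$. A monic family which is orthogonal for $\ip{\cdot}{\cdot}_\phi$ is called a monic orthogonal polynomial system (MOPS) for $\phi$.

\br
Consider matrices $\mc{T}_i^{(n)}$ ($1 \leq i \leq d$, $n \geq 0$) and diagonal matrices $\mc{C}^{(n)}$ ($n \geq 1$), indexed by the words of length $n$, with entries $\mc{T}_{i, \vec{v}, \vec{u}}$ and $\mc{C}_{\vec{u}}$. They \emph{generate} a unique monic family through the recursion
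\begin{equation}
\label{Recursion}
x_i Q_{\vec{u}} = Q_{(i, \vec{u})} + \sum_{\abs{\vec{v}} = \abs{\vec{u}}} \mc{T}_{i, \vec{v}, \vec{u}} \, Q_{\vec{v}} + \delta_{i, u(1)} \, \mc{C}_{\vec{u}} \, Q_{\vec{u}'}.
\end{equation}
Here $\vec{u}'$ is $\vec{u}$ without its first letter, and the last term is absent for $\vec{u} = \emptyset$. A state \emph{corresponds} to these matrices, its Jacobi parameters, if the family they generate is a MOPS for it. Such a state sends $Q_\emptyset$ to $1$ and every other $Q_{\vec{u}}$ to $0$. So it is unique, and it is the state denoted by $\phi_{\set{\mc{T}_i}, \mc{C}}$ in \cite{AnsIII}.

\section{Non-commutative orthogonal polynomials of the second kind}
\label{Section:Second-kind}

\begin{Defn-Remark}
Let $\psi$ be a state. As in \cite{BN}, $\Phi[\psi]$ is the functional defined by
\[
1 + M^{\Phi[\psi]} = (1 - E)^{-1}, \qquad E(\mb{w}) = \sum_{j=1}^d w_j (1 + M^\psi(\mb{w})) w_j.
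\]
Given also a functional $\phi$, define operators on $\Pol$ by
\[
K_j F = F x_j - (I \otimes \psi) \partial_j F, \qquad L_j F = (I \otimes \phi) \partial_j F.
\]
By the product rule \eqref{Product},
\begin{align}
K_j 1 & = x_j, & K_j (x_i F) & = x_i K_j F - \delta_{ij} \psi[F], \label{K} \\
L_j 1 & = 0, & L_j (x_i F) & = x_i L_j F + \delta_{ij} \phi[F]. \label{L}
\end{align}
\end{Defn-Remark}

\begin{Lemma}
\label{Lemma:Coefficients}
For a state $\psi$ and a functional $\phi$, these conditions are equivalent.
\begin{enumerate}
\item $\phi = \Phi[\psi]$.
\item $\phi[K_j F] = 0$ for all $j$ and $F$.
\item $\phi[x_j F] = \psi[L_j F]$ for all $j$ and $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition (a) can be written either as $M^\phi = (1 + M^\phi) E$ or as $M^\phi = E (1 + M^\phi)$. The coefficient of $w_{\vec{u}} w_j$ in the first equation, and that of $w_j w_{\vec{u}}$ in the second, read
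\[
\phi[x_{\vec{u}} x_j] = (\phi \otimes \psi) \partial_j x_{\vec{u}}, \qquad \phi[x_j x_{\vec{u}}] = (\psi \otimes \phi) \partial_j x_{\vec{u}}.
\]
These are (b) and (c) for $F = x_{\vec{u}}$.
\end{proof}

\begin{Prop}
\label{Prop:Adjoint}
If $\psi$ is a state and $\phi = \Phi[\psi]$, then for all polynomials $F, G$,
\[
L_j K_m F = \delta_{jm} F, \qquad \ip{K_j F}{G}_\phi = \ip{F}{L_j G}_\psi.
\]
\end{Prop}

\begin{proof}
For $F = 1$, the first identity is $L_j x_m = \delta_{jm}$ and the second is Lemma~\ref{Lemma:Coefficients}(c). Both pass from $F$ to $x_i F$, by \eqref{K}, \eqref{L} and Lemma~\ref{Lemma:Coefficients}(b):
\begin{align*}
L_j K_m (x_i F) & = L_j (x_i K_m F) = x_i L_j K_m F = \delta_{jm} \, x_i F, \\
\ip{K_j (x_i F)}{G}_\phi & = \ip{K_j F}{x_i G}_\phi - \delta_{ij} \psi[F^\ast] \phi[G] \\
& = \ip{F}{L_j (x_i G) - \delta_{ij} \phi[G]}_\psi = \ip{x_i F}{L_j G}_\psi. \qedhere
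\end{align*}
\end{proof}

\begin{Thm}[{\cite[Theorem~2]{AnsIII}}]
\label{Thm:Main}
Suppose that the state $\psi$ corresponds to the matrices $\set{\mc{T}_i^{(n)}}$, $\set{\mc{C}^{(n)}}$, and let $\set{Q_{\vec{u}}}$ be any MOPS for $\psi$. For a state $\phi$ with mean zero and identity covariance, these conditions are equivalent.
\begin{enumerate}
\item
$\phi = \Phi[\psi]$.
\item
$\phi$ corresponds to the shifted sequences
\[
(0, \ \mc{T}_i^{(0)} \otimes I, \ \mc{T}_i^{(1)} \otimes I, \ \ldots), \qquad (I, \ \mc{C}^{(1)} \otimes I, \ \mc{C}^{(2)} \otimes I, \ \ldots),
\]
where $I$ is the $d \times d$ identity matrix, acting on the last letter of a word.
\item
$\phi$ has a MOPS $\set{P_{\vec{u}}}$ such that $(I \otimes \phi) \partial_j P_{(\vec{u}, m)} = \delta_{jm} Q_{\vec{u}}$ for all $j$, $m$, $\vec{u}$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (c). Define a monic family by
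\begin{equation}
\label{Explicit}
P_\emptyset = 1, \qquad P_{(\vec{u}, m)} = K_m Q_{\vec{u}}.
\end{equation}
Each $P_{(\vec{u}, m)}$ is orthogonal to $1$ by Lemma~\ref{Lemma:Coefficients}(b). Proposition~\ref{Prop:Adjoint} gives the rest:
\[
L_j P_{(\vec{u}, m)} = \delta_{jm} Q_{\vec{u}}, \qquad
\ip{P_{(\vec{v}, j)}}{P_{(\vec{u}, m)}}_\phi = \delta_{jm} \ip{Q_{\vec{v}}}{Q_{\vec{u}}}_\psi.
\]

\br
(c) $\Rightarrow$ (a). Let $\set{P_{\vec{v}}}$ be as in (c). The normalization of $\phi$ makes $P_j = x_j$ a unit vector, so $\phi[x_j P_{\vec{v}}] = \delta_{\vec{v}, (j)}$. Since $L_j 1 = 0$ and $\psi[Q_{\vec{u}}] = \delta_{\vec{u}, \emptyset}$, also $\psi[L_j P_{\vec{v}}] = \delta_{\vec{v}, (j)}$. Thus Lemma~\ref{Lemma:Coefficients}(c) holds on a basis.

\br
(a) $\Leftrightarrow$ (b). Neither condition depends on the choice of $\set{Q_{\vec{u}}}$, so take the MOPS generated by \eqref{Recursion}, and define $\set{P_{\vec{u}}}$ by \eqref{Explicit}. Then $x_i P_\emptyset = P_i$. Applying $K_m$ to \eqref{Recursion} and using \eqref{K} gives
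\[
x_i P_{(\vec{u}, m)} = P_{(i, \vec{u}, m)} + \sum_{\abs{\vec{v}} = \abs{\vec{u}}} \mc{T}_{i, \vec{v}, \vec{u}} \, P_{(\vec{v}, m)} +
\begin{cases}
\delta_{im}, & \vec{u} = \emptyset, \\
\delta_{i, u(1)} \, \mc{C}_{\vec{u}} \, P_{(\vec{u}', m)}, & \vec{u} \neq \emptyset.
\end{cases}
\]
So $\set{P_{\vec{u}}}$ is the family generated by the shifted sequences, and (b) says that it is a MOPS for $\phi$. We saw in the first step that (a) implies this. Conversely, if it is a MOPS, then all $\phi[K_m Q_{\vec{u}}]$ vanish, and Lemma~\ref{Lemma:Coefficients}(b) holds on a basis.
\end{proof}

\noindent
Proposition~\ref{Prop:Adjoint} also applies to states which have no MOPS.

\begin{Cor}
\label{Cor:Isometry}
For every state $\psi$, the functional $\phi = \Phi[\psi]$ is a state with mean zero and identity covariance, and
\begin{equation}
\label{Isometry}
\ip{F}{G}_\phi = \overline{\phi[F]} \, \phi[G] + \sum_{j=1}^d \ip{L_j F}{L_j G}_\psi.
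\end{equation}
\end{Cor}

\begin{proof}
The identity $F = \phi[F] + \sum_j K_j L_j F$ holds for $F = 1$ and for $F = K_m x_{\vec{u}}$. These form a monic family, so it holds for all $F$. Pairing it with $G$ gives \eqref{Isometry}, and the cases $G = 1$ and $G = F$ show that $\phi$ is a state. For the mean and covariance, take $F = 1$ and $F = x_i$ in Lemma~\ref{Lemma:Coefficients}(c).
\end{proof}

\begin{Remark}
The same identity shows that \eqref{Explicit} is the only family satisfying Theorem~\ref{Thm:Main}(c), even when $\phi$ is not faithful.
\end{Remark}

\section{Preliminaries II}
\label{Section:Prelim2}

\subsection{Cumulants}
The Boolean cumulant series of $\phi$ is $\eta^\phi = 1 - (1 + M^\phi)^{-1}$, so that $\phi = \Phi[\psi]$ means $\eta^\phi = E$. Abbreviate $N = 1 + M^\psi(\mb{w})$. The free cumulant series $R^\psi$ \cite[Lecture~16]{NS} and the two-state free cumulant series $R^{\phi, \psi}$ \cite{BLS,AnsIII} are defined by
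\begin{equation}
\label{Cumulants}
R^\psi(w_1 N, \ldots, w_d N) = M^\psi(\mb{w}), \qquad R^{\phi, \psi}(N w_1, \ldots, N w_d) = N \eta^\phi(\mb{w}).
\end{equation}
Both substitutions are the identity to first order, and so are invertible.

\subsection{Semicircular and free Meixner states}
A state $\psi$ is the joint distribution of free semicircular elements with means $b_i \in \mathbb{R}$ and variances $t_i \geq 0$ exactly when
\begin{equation}
\label{Semicircular}
R^\psi(\mb{z}) = \sum_{i=1}^d (b_i z_i + t_i z_i^2),
\end{equation}
see \cite[Lecture~11]{NS}. Let $D_i$ be the linear map on power series with $D_i 1 = 0$ and $D_i (w_j w_{\vec{u}}) = \delta_{ij} w_{\vec{u}}$. Of the equivalent definitions of a free Meixner state in \cite{AnsII}, we use this one: $\phi$ has a MOPS, mean zero and identity covariance, and for some constants $B_{ij}^k$, $C_{ij}$,
\[
D_i D_j \eta^\phi = \delta_{ij} + \sum_{k=1}^d B_{ij}^k D_k \eta^\phi + (1 + C_{ij}) \, D_i \eta^\phi \, D_j \eta^\phi.
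\]

\subsection{Conjugate variables}
Following \cite{AnsIII}, vectors $\xi_j \in L^2(\phi)$ are c-free conjugate variables for a pair of states $(\phi, \psi)$ if $\ip{\xi_j}{F}_\phi = \psi[L_j F]$ for all $F$. The c-free Fisher information of the pair is $\sum_j \norm{\xi_j}_\phi^2$. We take it to be infinite if there are no such vectors.

\section{Appell polynomials}
\label{Section:Appell}

\subsection{Definition and basic properties}
Let $\phi, \psi$ be states. Their c-free Appell polynomials \cite{AnsIII} are the monic family determined by
\[
\partial_j A^{\phi, \psi}_{\vec{u}} = \sum_{\vec{u} = (\vec{v}, j, \vec{s})} A^{\psi}_{\vec{v}} \otimes A^{\phi, \psi}_{\vec{s}}, \qquad \phi[A^{\phi, \psi}_{\vec{u}}] = \delta_{\vec{u}, \emptyset},
\]
where $A^\psi = A^{\psi, \psi}$ are the free Appell polynomials of \cite{AnsI}. Applying $I \otimes \phi$, and then $\psi$, we obtain
\begin{equation}
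\label{Appell}
L_j A^{\phi, \psi}_{(\vec{u}, m)} = \delta_{jm} A^\psi_{\vec{u}}, \qquad \psi[L_j A^{\phi, \psi}_{\vec{u}}] = \delta_{\vec{u}, (j)}.
\end{equation}
We will need neither their recursion nor their generating function.

\subsection{Orthogonality}
The next proposition continues the list in Theorem~\ref{Thm:Main}. The conditions come from \cite[Lemma~7 and Proposition~9]{AnsIII}, as does the argument for (d).

\begin{Prop}
\label{Prop:Further}
Let $\phi, \psi$ be states, $\phi$ having mean zero and identity covariance. Each of these conditions is equivalent to $\phi = \Phi[\psi]$.
\begin{enumerate}
\setcounter{enumi}{3}
\item $R^{\phi, \psi}(\mb{z}) = \sum_j z_j^2$.
\item Each $A^{\phi, \psi}_j$ is orthogonal, for $\phi$, to all the other $A^{\phi, \psi}_{\vec{u}}$.
\item With $\psi$ fixed, $\phi$ minimizes the c-free Fisher information among the states with mean zero and identity covariance.
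\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{Cumulants}, condition (d) reads $N \eta^\phi = \sum_j N w_j N w_j$, that is, $\eta^\phi = E$.

\br
Since $A^{\phi, \psi}_j = x_j$ is a unit vector, condition (e) reads $\phi[x_j A^{\phi, \psi}_{\vec{u}}] = \delta_{\vec{u}, (j)}$. By \eqref{Appell}, this is Lemma~\ref{Lemma:Coefficients}(c) on a basis.

\br
If conjugate variables exist, then $\ip{\xi_j}{x_j}_\phi = 1$, and so
\[
\sum_j \norm{\xi_j}_\phi^2 = d + \sum_j \norm{\xi_j - x_j}_\phi^2.
\]
Thus the information is at least $d$, with equality exactly when the $x_j$ are conjugate variables, which is again Lemma~\ref{Lemma:Coefficients}(c). The value $d$ is attained, by Corollary~\ref{Cor:Isometry}.
\end{proof}

\noindent
The following one-state result is also known \cite{AnsI,AnsIII}. We prove it with a weighted form of \eqref{Isometry}.

\begin{Lemma}
\label{Lemma:Free}
Let $\psi$ be a state with means $b_i$ and variances $t_i$. The family $A^\psi$ is orthogonal for $\psi$ if and only if \eqref{Semicircular} holds.
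\end{Lemma}

\begin{proof}
Put $\Lambda_j = (I \otimes \psi) \partial_j$, so that \eqref{L} and \eqref{Appell} apply to $\Lambda_j$ with $\phi = \psi$. By \eqref{Cumulants}, equation \eqref{Semicircular} is equivalent to
\begin{equation}
\label{DN}
D_i N = b_i N + t_i N w_i N \quad \text{for all } i,
\end{equation}
or, coefficient by coefficient, to
\begin{equation}
\label{Parts}
\psi[(x_i - b_i) F] = t_i \, \psi[\Lambda_i F] \quad \text{for all } i, F.
\end{equation}
We have $A_i^\psi = x_i - b_i$. So if $A^\psi$ is orthogonal, both sides of \eqref{Parts} equal $t_i \delta_{\vec{u}, (i)}$ for $F = A^\psi_{\vec{u}}$, and \eqref{Parts} follows.

\br
Conversely, assume \eqref{Parts}, and consider the Hermitian form
\[
S(F, G) = \overline{\psi[F]} \, \psi[G] + \sum_j t_j \ip{\Lambda_j F}{\Lambda_j G}_\psi.
\]
By \eqref{Parts} and \eqref{L},
\[
\begin{split}
S(F, x_i G) & = b_i \overline{\psi[F]} \, \psi[G] + t_i \Bigl( \overline{\psi[F]} \, \psi[\Lambda_i G] + \overline{\psi[\Lambda_i F]} \, \psi[G] \Bigr) \\
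& \quad + \sum_j t_j \ip{\Lambda_j F}{x_i \Lambda_j G}_\psi.
\end{split}
\]
This too is Hermitian in $F, G$, so $S(F, x_i G) = S(x_i F, G)$. Therefore $S(F, G) = S(1, F^\ast G) = \ip{F}{G}_\psi$. Now \eqref{Appell} gives
\[
\ip{A^\psi_{(\vec{v}, j)}}{A^\psi_{(\vec{u}, m)}}_\psi = \delta_{jm} \, t_j \ip{A^\psi_{\vec{v}}}{A^\psi_{\vec{u}}}_\psi.
\]
The non-constant $A^\psi_{\vec{u}}$ are centered, so orthogonality follows by induction on the length of the shorter word.
\end{proof}

\noindent
The last result is \cite[Theorem~8]{AnsIII}, without the hypothesis that the two states have MOPS.

\begin{Thm}
\label{Thm:Appell}
Let $\phi, \psi$ be states, $\phi$ having mean zero and identity covariance. These conditions are equivalent.
\begin{enumerate}
\item
The family $A^{\phi, \psi}$ is orthogonal for $\phi$.
\item
For some $b_i \in \mathbb{R}$ and $c_i \geq -1$,
\[
R^{\phi, \psi}(\mb{z}) = \sum_{i=1}^d z_i^2, \qquad R^\psi(\mb{z}) = \sum_{i=1}^d \bigl( b_i z_i + (1 + c_i) z_i^2 \bigr).
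\]
\item
$\phi = \Phi[\psi]$, and $\psi$ is the joint distribution of free semicircular elements, with some means $b_i$ and variances $1 + c_i$.
\end{enumerate}
When they hold, $\phi$ is a free Meixner state, with
\[
D_i D_j \eta^\phi = \delta_{ij} + b_i D_j \eta^\phi + (1 + c_i) \, D_i \eta^\phi \, D_j \eta^\phi.
\]
\end{Thm}

\begin{proof}
Conditions (b) and (c) are equivalent by Proposition~\ref{Prop:Further}(d) and \eqref{Semicircular}. Condition (a) implies $\phi = \Phi[\psi]$ by Proposition~\ref{Prop:Further}(e), so in comparing (a) with (c) we may assume this relation. Then \eqref{Isometry} and \eqref{Appell} give
\[
\ip{A^{\phi, \psi}_{(\vec{v}, j)}}{A^{\phi, \psi}_{(\vec{u}, m)}}_\phi = \delta_{jm} \ip{A^\psi_{\vec{v}}}{A^\psi_{\vec{u}}}_\psi.
\]
Hence $A^{\phi, \psi}$ is orthogonal for $\phi$ exactly when $A^\psi$ is orthogonal for $\psi$. By Lemma~\ref{Lemma:Free}, (a) and (c) are equivalent.

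\br
Finally, $\eta^\phi = \sum_j w_j N w_j$ gives $D_j \eta^\phi = N w_j$. By \eqref{DN},
\[
D_i D_j \eta^\phi = \delta_{ij} + (D_i N) w_j = \delta_{ij} + b_i N w_j + (1 + c_i) (N w_i) (N w_j),
\]
which is the stated equation.
\end{proof}

\end{document}
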